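\documentclass[amsmath,amssymb,aps,pre,nofootinbib,notitlepage]{revtex4-1}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Three-Body Relaxation in Long-Range Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxation of the momentum distribution is studied for a chain of $N$ rotors with couplings $1/r^\alpha$. An exact balance law shows that pairs of sites only shift its moments reversibly, and that relaxation is due to triplets. It leads formally to an explicit Markovian kinetic equation, and to relaxation times $N^2$ for $\alpha<1/2$, $N^2/\ln^2N$ for $\alpha=1/2$ and $N^{4-4\alpha}$ for $1/2<\alpha<1$. The corresponding rate is then proved from the Hamiltonian dynamics. In the whole paramagnetic phase, equilibrium fluctuations of the corrected third and fourth moments diffuse with an explicit coefficient, collective effects included, over a time window that grows as a power of $N$. It follows rigorously that these moments need times of at least $N^{8/7}$, $(N/\ln N)^{8/7}$ and $N^{16(1-\alpha)/7}$ to relax, which exceed the two-body time scales obtained previously.
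\end{abstract}

\maketitle

\section{Introduction}

When interactions decay slowly with distance, the time needed to reach equilibrium grows with the number $N$ of particles~\cite{campa}. Stellar systems and plasmas are the traditional examples. Trapped ions provide another one, in which the particles sit on a lattice and their internal variables are coupled as $1/r^\alpha$, with an adjustable exponent~\cite{britton}. For lattices of dimension $d$, Bachelard and Kastner found that the scaling of the relaxation time changes at $\alpha=d/2$, well inside the long-range regime~\cite{bk}.

Rocha Filho and Bachelard traced this threshold, for classical chains, to the sum $S$ of the squared couplings of a site~\cite{rb}. The two-body term of their kinetic theory has the time scale $1/S$, which is $N$, $N/\ln N$ or $N^{2-2\alpha}$ below, at and above the threshold. They also showed that this term vanishes in the Markovian limit, so that large lattices must relax through three-body correlations. The three-body collision term and its scaling were left undetermined.

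To our knowledge these have been obtained only at $\alpha=0$, where formal expansions that neglect collective effects give an equation of order $1/N^2$~\cite{rsaf,fbc,fcp}. Rigorous results for mean-field systems, which start from non-equilibrium data, reach times that are small powers of $N$~\cite{cr,dsr}.

In this work we determine the three-body rate for all $0\le\alpha<1$. It is of order $S^2$. Above the threshold it is dominated by neighboring sites, and collective effects drop out of it at every paramagnetic temperature. Our starting point is a family of almost conserved quantities, similar to those used for weakly broken integrability~\cite{sm}. They give the nonlinear kinetic equation in a few lines, under the usual assumptions of kinetic theory. We then estimate them in the Gibbs measure, as is done for adiabatic invariants of anharmonic chains~\cite{cm}. This proves, with no kinetic assumption, the value of the rate near equilibrium and a lower bound of order $S^{-8/7}$ on the relaxation time.

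\section{Kinetic equation from a balance law}

\subsection{The model}

We consider the $\alpha$XY chain~\cite{at} on a ring of $N$ sites,
\begin{equation}
H=\sum_j\frac{p_j^2}{2}-\frac12\sum_{j,k}J_{jk}\cos\theta_{jk},\qquad
J_{jk}=\frac{1}{\tilde N r_{jk}^\alpha},\qquad J_{jj}=0,
\end{equation}
where $\theta_{jk}=\theta_j-\theta_k$ and $r_{jk}$ is the distance along the ring. We choose $\tilde N\simeq2^\alpha N^{1-\alpha}/(1-\alpha)$ so that $\sum_kJ_{jk}=1$. This differs from the choice of Ref.~\cite{rb} by a constant factor, and places the critical temperature at $T=1/2$. Two lattice sums will appear, $S=\sum_kJ_{jk}^2$ and $S_4=\sum_kJ_{jk}^4$. For large $N$,
\begin{equation}
S\simeq
\begin{cases}
(1-\alpha)^2/[(1-2\alpha)N], & 0\le\alpha<1/2,\\
\ln N/(4N), & \alpha=1/2,\\
2\zeta(2\alpha)/\tilde N^2, & 1/2<\alpha<1.
\end{cases}
\label{S}
\end{equation}

\subsection{Exact balance law}

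Let $F_j=\dot p_j=-\sum_kJ_{jk}\sin\theta_{jk}$. For a smooth function $\phi$, the divided difference $D(p,p')=[\phi'(p)-\phi'(p')]/(p-p')$ is smooth as well. Symmetrizing in $j$ and $k$ gives
\begin{equation}
\frac{\dd}{\dd t}\sum_j\phi(p_j)=\frac12\sum_{j,k}J_{jk}D(p_j,p_k)\frac{\dd}{\dd t}\cos\theta_{jk}.
\end{equation}
The first order in the coupling can therefore be removed without any small denominator. The quantity
\begin{equation}
Q_\phi=\sum_j\phi(p_j)-\frac12\sum_{j,k}J_{jk}D(p_j,p_k)\cos\theta_{jk}
\end{equation}
has derivative $-\sum_{j,k}J_{jk}\,\partial_1D(p_j,p_k)F_j\cos\theta_{jk}$. With $\Theta_{jkl}=2\theta_j-\theta_k-\theta_l$, this reads
\begin{equation}
\dot Q_\phi=\frac12\sum_{j,k,l}J_{jk}J_{jl}\,\partial_1D(p_j,p_k)\left(\sin\Theta_{jkl}+\sin\theta_{kl}\right).
\label{balance}
\end{equation}

The third and fourth moments are especially simple. For $\phi=p^3/3$ we have $\partial_1D=1$, and both the terms $\sin\theta_{kl}$ and the terms with $k=l$ cancel by antisymmetry.

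For $\phi=p^4/4$ we have $\partial_1D=2p_j+p_k$. Symmetrizing in $k$ and $l$ turns the factor that multiplies $J_{jk}J_{jl}$ into
\[
\left(3p_j-\tfrac12\dot\Theta_{jkl}\right)\sin\Theta_{jkl}+\tfrac12\dot\theta_{kl}\sin\theta_{kl}.
\]
Since $\cos\Theta_{jkl}-\cos\theta_{kl}=-2\sin\theta_{jk}\sin\theta_{jl}$, the dotted terms contribute the derivative of $-\frac12\sum_jF_j^2$. The terms with $k=l$ in the remaining sum are the derivative of $-\frac38\sum_{j,k}J_{jk}^2\cos2\theta_{jk}$. We thus set
\begin{equation}
Q_3=Q_{p^3/3},\qquad Q_4=Q_{p^4/4}+\frac12\sum_jF_j^2+\frac38\sum_{j,k}J_{jk}^2\cos2\theta_{jk},
\end{equation}
and obtain, along every trajectory,
\begin{equation}
\dot Q_n=\frac12\sum_jb_n(p_j)\sum_{k\ne l}J_{jk}J_{jl}\sin\Theta_{jkl},\qquad b_3=1,\quad b_4=3p.
\label{exact}
\end{equation}
Only triplets of distinct sites appear.

\subsection{Three-body kinetic equation}
\label{sec:formal}

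This subsection is formal. Let $f(p)$ be a smooth, positive and linearly stable momentum distribution, the same on all sites, and put $\psi=-\ln f$. We represent the state by the $N$-body density proportional to $e^{-Q_\psi}$, in the manner of McLennan~\cite{mclennan}. By Liouville's theorem, the density at time $t$ is proportional to $\exp[-Q_\psi+\int_0^t\dot Q_\psi(-s)\,\dd s]$. Under $\theta\to-\theta$, $Q_\psi$ is even and $\dot Q_\phi$ is odd. The first nonzero term of the expansion is therefore
\begin{equation}
\frac{\dd}{\dd t}\langle Q_\phi\rangle=\int_0^t\langle\dot Q_\phi(0)\,\dot Q_\psi(-s)\rangle\,\dd s .
\end{equation}
We evaluate it with free rotations and independent sites, and send the upper limit to infinity, which is the Markov approximation. Each angular harmonic of Eq.~(\ref{balance}) then contributes on its own resonance.

The amplitudes of the two-site harmonics are antisymmetric in the two momenta, so they vanish at resonance. For a site $j$ and an unordered pair $\{k,l\}$, the resonance is $p_j=p$, $p_{k,l}=p\pm u$. There the amplitude of $\sin\Theta_{jkl}$ is
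\begin{equation}
J_{jk}J_{jl}\frac{\Delta_u\phi'(p)}{2u^2},\qquad \Delta_u\phi'(p)=\phi'(p+u)+\phi'(p-u)-2\phi'(p).
\end{equation}
The time integral gives $(\pi/2)\,\delta(2p_j-p_k-p_l)$, and the squared couplings add up to $N(S^2-S_4)/2$. We arrive at the kinetic equation, in weak form:
\begin{equation}
\frac{\dd}{\dd t}\int\phi f\,\dd p=-\frac{\pi}{16}\,(S^2-S_4)\int\frac{\dd p\,\dd u}{u^4}\,
f(p)f(p+u)f(p-u)\,\Delta_u\phi'(p)\,\Delta_u(\ln f)'(p).
\label{kinetic}
\end{equation}
The integrand is regular at $u=0$. Mass, momentum and energy are conserved. The choice $\phi=-\ln f$ shows that the entropy increases unless $(\ln f)'$ is affine, that is, unless $f$ is Maxwellian. At $\alpha=0$ the prefactor $S^2-S_4$ becomes $1/N^2$, and we recover the operator of Fouvry, Bar-Or and Chavanis~\cite{fbc}.

We have ignored collective screening, which multiplies each eigenvalue $\lambda$ of $J$ by a factor $1+O(\lambda)$. Its relative effect is of order $\sum|\lambda|^3/\sum\lambda^2$, and we show below that this ratio tends to zero for $\alpha\ge1/2$. For $\alpha<1/2$ screening changes the kernel but not its order of magnitude. Equations~(\ref{S}) and~(\ref{kinetic}) thus predict
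\begin{equation}
\tau_r\sim S^{-2}\sim
\begin{cases}
N^2, & 0\le\alpha<1/2,\\
N^2/\ln^2N, & \alpha=1/2,\\
N^{4-4\alpha}, & 1/2<\alpha<1.
\end{cases}
\label{tau}
\end{equation}

For $\alpha>1/2$ a few neighbors dominate $S^2$, so the rest of the lattice has to sweep their frequencies through resonance. A heuristic overlap estimate~\cite{chirikov} suggests that it does. Pair resonances have widths $J_{jk}^{1/2}$, which add up to order one at the distance $\ell\sim\tilde N^{1/(2-\alpha)}$. The sites beyond $\ell$ make each momentum diffuse with a coefficient $\tilde N^{-2}\ell^{1-2\alpha}=\ell^{-3}$. This renews the momenta in a time $\ell^3\ll\tilde N^4$. It also broadens a triplet resonance to $1/\ell$, which exceeds its own width $1/\tilde N$ precisely when $\alpha<1$. Nothing below relies on this estimate.

\section{Relaxation times near equilibrium}

\subsection{Rigorous rate}

From now on, brackets denote the Gibbs average at temperature $T=1/\beta$, and $f_T$ is the Maxwellian. We allow any symmetric, translation-invariant matrix $J\ge0$ on a periodic lattice, with zero diagonal and unit row sums, whose lowest eigenvalue satisfies
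\begin{equation}
\beta(1-\lambda_{\min})\le2-\nu
\label{hyp}
\end{equation}
for some $\nu>0$. In particular $\beta<2$. The constants implied by $O(\cdot)$ and $\lesssim$ depend only on $T$ and $\nu$.

For the chain, condition~(\ref{hyp}) holds at every $T>1/2$ once $N$ is large. Indeed, the sequence $2,1,2^{-\alpha},3^{-\alpha},\dots$ is convex and nonincreasing. It is thus a nonnegative combination of a constant and of profiles $(m-r)_+$ with $m\le N/2$, all positive semidefinite on the ring. Hence $\lambda_{\min}\ge-2/\tilde N$.

Screening enters through
\begin{equation}
\Lambda(p)=\frac1N\sum_\lambda\frac{\lambda^2}{|\epsilon_\lambda(p)|^2},\qquad
\epsilon_\lambda(p)=1-\frac\lambda2\int_0^\infty s\,e^{-Ts^2/2+ips}\,\dd s,
\end{equation}
where the sum runs over the $N$ eigenvalues of $J$. Note that $|\epsilon_\lambda-1|\le\beta|\lambda|/2$.

\medskip\noindent\textbf{Theorem.} {\it Assume~(\ref{hyp}), and let $n=3$ or $4$. For $1\le t\le S^{-2/7}$,
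\begin{equation}
\left\langle[Q_n(t)-Q_n(0)]^2\right\rangle=2N\Gamma_nt+O\!\left(NS^2\,[1+S^{1/2}t^{11/4}]\right),
\label{thm1}
\end{equation}
where
\begin{equation}
\Gamma_n=\frac\pi4\int\dd p\,\dd u\;b_n(p)^2f_T(p)f_T(p+u)f_T(p-u)\left[\Lambda(p+u)\Lambda(p-u)-S_4\right].
\label{Gamma}
\end{equation}
Moreover, the moments $M_n=\sum_jp_j^n$ satisfy, for all $t\ge1$,}
\begin{equation}
\frac1N\left\langle[M_n(t)-M_n(0)]^2\right\rangle\lesssim S+S^2t+S^{16/7}t^2 .
\label{thm2}
\end{equation}

\subsection{The threshold}

For the chain, $\Gamma_n$ is bounded above and below by multiples of $S^2$. The upper bound follows from $\Lambda\lesssim S$. For $\alpha<1/2$, the lower bound follows from $\Lambda\ge S/4$ and $S_4\le S/\tilde N^2=o(S^2)$.

For $\alpha\ge1/2$ more can be said. By the Cauchy--Schwarz inequality,
\[
|\Lambda-S|\lesssim N^{-1}\sum_\lambda|\lambda|^3\le S^{1/2}\Big[\sum_k(J^2)_{jk}^2\Big]^{1/2}.
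\]
Split one factor $J$ at the distance $cN$. The near part has row sum $O(c^{1-\alpha})$. The squares of the far part add up to $O(c^{-\alpha}/N)=o(S)$. Young's inequality, followed by $c\to0$, gives $\Lambda=S[1+o(1)]$ uniformly in $p$. Since $S_4\le S^2/2$, the Gaussian integrals yield
\begin{equation}
\Gamma_3\simeq\frac18\sqrt{\frac{\pi}{3T}}\,(S^2-S_4),\qquad\Gamma_4\simeq3T\,\Gamma_3\qquad(\alpha\ge1/2).
\end{equation}
For $\alpha>1/2$ the lattice factor is $S^2-S_4\simeq[4\zeta(2\alpha)^2-2\zeta(4\alpha)]/\tilde N^4$. These are exactly the coefficients given by linearizing Eq.~(\ref{kinetic}) around $f_T$.

The first term of Eq.~(\ref{thm1}) therefore dominates throughout $1\ll t\ll S^{-2/7}$, and the rate $S^2$ behind Eq.~(\ref{tau}) is proved there. For $\alpha>1/2$ this window extends beyond the libration period $\tilde N^{1/2}\sim S^{-1/4}$ of two neighbors trapped in resonance.

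For $M_n$ to relax, the left-hand side of Eq.~(\ref{thm2}) must reach order one. This requires
\begin{equation}
\tau_r\gtrsim S^{-8/7}\sim
\begin{cases}
N^{8/7}, & 0\le\alpha<1/2,\\
(N/\ln N)^{8/7}, & \alpha=1/2,\\
N^{16(1-\alpha)/7}, & 1/2<\alpha<1.
\end{cases}
\end{equation}
Near equilibrium, nothing thus happens on the two-body time scale $1/S$ of Ref.~\cite{rb} when $N$ is large. The sum $S$ appears in Eq.~(\ref{thm2}) as a bounded amplitude, and not as a rate. In dimension $d$ the same exponents hold with $\alpha/d$ in place of $\alpha$, and condition~(\ref{hyp}) holds at least for $T>1$.

The exponents fitted in Ref.~\cite{bk}, converted to our unit of time by the rule given there, are about $1.88$ for $\alpha<0.45$ and $3-2.5\alpha$ above. The plateau is close to the value $2$ of Eq.~(\ref{tau}), and the second branch crosses $4-4\alpha$ at $\alpha=2/3$. It lies higher near $\alpha=1$, where $\tilde N$ is small for chains of a few thousand sites.

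\section{Proof of the theorem}

We expand Eq.~(\ref{exact}) around the linearized Vlasov dynamics, bound two orders of corrections, and compute the leading term. We write $z_j=e^{i\theta_j}$, $h_j=\sum_kJ_{jk}z_k$, $\partial_j=\partial/\partial\theta_j$ and $\|X\|^2=\langle|X|^2\rangle$. Thus $F_j=\operatorname{Im}(h_j\bar z_j)$.

\subsection{Equilibrium estimates}

Define $G=(1-\beta J/2)^{-1}$ and $A=JG$, so that $G=1+\beta A/2$ and $A=J+\beta JA/2$. These matrices have nonnegative entries and bounded row sums. The Young and Cauchy--Schwarz inequalities give, for fixed $m$,
\begin{equation}
\sum_kA_{jk}^2\lesssim S,\qquad A_{jk}\lesssim S^{1/2},\qquad(JA)_{jk}\le(A^2)_{jk}\lesssim S,\qquad(AG^m)_{jj}\lesssim S .
\label{Abounds}
\end{equation}
Integration by parts reads
\begin{equation}
\langle\partial_jX\rangle=-\beta\langle F_jX\rangle .
\label{ibp}
\end{equation}
We call $z_j$ and $\bar z_j$ unit charges $+1$ and $-1$. A monomial of nonzero total charge has zero mean. The others obey a Gaussian inequality~\cite{bricmont}, which we derive by the method of Aizenman and Simon~\cite{as}.

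\medskip\noindent\textbf{Lemma 1.} {\it For arbitrary sites, with the sum running over permutations,}
\begin{equation}
0\le\langle z_{j_1}\cdots z_{j_m}\bar z_{k_1}\cdots\bar z_{k_m}\rangle\le\sum_\pi\prod_aG_{j_ak_{\pi(a)}} .
\end{equation}

\noindent{\it Proof.} Positivity follows by expanding the Boltzmann weight. Let $U(j)$ be the average as a function of $j=j_1$. If $j$ is not among the $k_a$, the charge at $j$ is at least one. Then Eq.~(\ref{ibp}) and positivity give $U(j)\le(\beta/2)(JU)(j)$. If $j=k_a$, then $U(j)$ equals the average $U_a$ with this pair deleted. Hence $(1-\beta J/2)U\le\sum_aU_a\delta_{k_a}$. Apply $G$ and use induction on $m$. \hfill$\square$

\medskip
In particular, every $L^r$ norm of $\sum_ka_kz_k$ with $r$ fixed is $O((\sum|a_k|^2)^{1/2})$. Also, if $|c_{ml}|\lesssim a_mA_{ml}$, then
\begin{equation}
\Big\|\sum_{m,l}c_{ml}z_m^2\bar z_l\Big\|^2\lesssim S\sum_ma_m^2 .
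\label{V}
\end{equation}
Indeed, the pairings that join the two factors $\bar z_l$, $z_{l'}$ give this bound, and the others contain $(AG)_{mm}(AG)_{m'm'}\lesssim S^2$.

We use one external result. Bauerschmidt and Bodineau~\cite{bb} proved a logarithmic Sobolev inequality for the $O(2)$ model whenever the spectrum of $\beta J$ has width less than $2$, with a constant that depends only on this width. Under~(\ref{hyp}) it implies the Poincar\'e inequality for the angles,
\begin{equation}
\Var_\theta X\lesssim\sum_j\langle|\partial_jX|^2\rangle_\theta .
\label{poincare}
\end{equation}

\subsection{Expansion around the linearized dynamics}

Put $g(\eta)=e^{-T\eta^2/2}$ and introduce the one-site functions
\[
x_j(q,\eta)=e^{iq\theta_j+i\eta p_j}-\delta_{q,0}\,g(\eta),\qquad h_j^\sigma=\sum_kJ_{jk}x_k(\sigma,0),
\]
with integer charge $q$ and $\sigma=\pm1$. The Liouville operator acts on them as ${\cal L}_0+{\cal B}$, where
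\begin{align}
{\cal L}_0\,x_j(q,\eta)&=q\,\partial_\eta x_j(q,\eta)+\tfrac12\,\delta_{|q|,1}\,q\,\eta g(\eta)\,h_j^q,\\
{\cal B}\,x_j(q,\eta)&=\tfrac12\,\eta\sum_\sigma\sigma\,x_j(q-\sigma,\eta)\,h_j^\sigma .
\end{align}
We extend both as derivations on formal products, and set $U_s=e^{s{\cal L}_0}$.

For $|q|\ne1$, $U_s$ simply replaces $\eta$ by $\eta+qs$. For $q=\sigma$,
\begin{equation}
U_sx_j(\sigma,\eta)=x_j(\sigma,\eta+\sigma s)+\frac\sigma2\int_0^s(\eta+\sigma r)\,g(\eta+\sigma r)\,U_{s-r}h_j^\sigma\,\dd r .
\label{volterra}
\end{equation}
At $\eta=0$ this is a Volterra equation with kernel $\kappa(r)J$, where $\kappa(r)=rg(r)/2$ is positive and has integral $\beta/2$. Its Neumann series converges entry by entry. Thus $U_sh_j^\sigma$ is the integral of $\sum_kx_k(\sigma,\sigma(s-r'))$ over $r'\in[0,s]$, against a measure on $(k,r')$ that does not depend on $s$ and gives site $k$ the total mass $A_{jk}$.

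Insert this in Eq.~(\ref{volterra}), allowing a bounded imaginary part for $\eta$. The last term becomes a superposition of functions $x_k(\sigma,\operatorname{Re}\eta+\sigma s+\omega)$, with $\omega=-(\operatorname{Re}\eta+\sigma r)-\sigma r'$. The weight of the shift $\omega$ is dominated by a measure of mass $O(A_{jk})$ that depends neither on $s$ nor on $\eta$. We say that the factor has \emph{jumped} from $j$ to $k$.

By Eq.~(\ref{exact}), $\dot Q_n=\frac12\operatorname{Im}Y$, where, dropping the index $n$,
\[
Y=\sum_jb(p_j)z_j^2\sum_{k\ne l}J_{jk}J_{jl}\bar z_k\bar z_l .
\]
The factor $p$ in $b_4$ is the average of $e^{i\eta p}/(i\eta)$ over the circle $|\eta|=1$, so $Y$ is a superposition of products of the $x$'s. Let $\Phi_s$ be the Hamiltonian flow. Duhamel's formula, applied twice, gives the identity
\begin{equation}
\int_0^tY\circ\Phi_s\,\dd s=I_0(t)+I_1(t)+\int_0^t[{\cal B}I_1(t-r)]\circ\Phi_r\,\dd r,
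\label{duhamel}
\end{equation}
where
\[
I_0(t)=\int_0^tU_sY\,\dd s,\qquad I_1(t)=\int_0^t\dd\tau_0\int_0^{\tau_0}\dd\tau_1\,U_{\tau_1}{\cal B}\,U_{\tau_0-\tau_1}Y .
\]

We draw each term as a tree, with one vertex per factor $x$. The root $0$ and its children $1,2$ come from $Y$. In $I_1$, a vertex $3$ has been attached with sign $\sigma$ to some $v\in\{0,1,2\}$, and there are $E=3$ edges. In ${\cal B}I_1$, a vertex $4$ is attached to any of these, and $E=4$. The trees have three properties.

(i) Each edge transfers one unit of charge, and the total charge is zero. A neutral set of vertices is therefore joined to its complement by an even number of edges.

(ii) Each edge has weight $O(A)$, evaluated at the final sites of its ends, with one exception. If $v=0$, the root may jump after its first three edges were created. These edges then start from a site displaced by $\rho$, which is summed with weight $O(G(\rho))$. There is no other exception, because a child that has branched has charge $0$ or $-2$ and cannot jump. Also, if $1$ and $2$ end on the same site, one of them has jumped, and its edge has weight $O(JA)=O(S)$.

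(iii) Each application of ${\cal B}$ brings a factor $|\eta|\lesssim t$. Up to shifts independent of the times, the real parts of the arguments $\eta$ of the vertices form the vector
\begin{equation}
\tau_0\,(2e_0-e_1-e_2)+\sigma\tau_1\,(e_3-e_v).
\label{etas}
\end{equation}

We call a term \emph{degenerate} if two of the vertices $0,1,2$ lie on the same site, or if $3$ lies on the site of $v$.

\subsection{Higher-order terms}

\noindent\textbf{Lemma 2.} {\it For $1\le t\le S^{-1/2}$ and $t'\le t$,}
\begin{equation}
\Var I_1(t')\lesssim NS^3t^4,\qquad\Var{\cal B}I_1(t')\lesssim NS^4t^6 .
\end{equation}

\noindent{\it Step 1: pairs of trees.} Write $\Var X=\langle\Var_\theta X\rangle+\Var_p\langle X\rangle_\theta$, apply~(\ref{poincare}) to the first term, and expand. In both terms, only pairs of trees that have a site in common contribute. The angular averages are bounded by the sum, given by Lemma 1, over pairings of the unit charges of both trees. The momentum averages vanish if a vertex of charge zero is alone on its site. Otherwise they are Gaussian integrals, bounded by a constant times
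\begin{equation}
\prod_{\rm sites}\exp\Big[-c\Big(\sum\operatorname{Re}\eta-\sum\operatorname{Re}\eta'\Big)^2\Big].
\label{gauss}
\end{equation}
Here $c>0$, and the sums run over the vertices of the first and second tree at the given site.

Fix the pairing and the pattern of coinciding sites, for which there are finitely many choices. Link two vertices if they are paired or lie on the same site, and call the connected components \emph{blocks}. Each block is neutral and has at least two vertices. A block is \emph{shared} if it meets both trees, and \emph{private} otherwise. At least one block is shared.

In each block keep a spanning tree of links that preserves the coincidences, and bound the other factors $G$ by a constant. The sites of a block are then given by a base site and by displacements with summable weights. Fix the displacements in the shared blocks, and apply the Cauchy--Schwarz inequality to their base sites. The sum over sites is bounded by a constant times $\|\Psi\|_2\|\Psi'\|_2$. Here $\Psi$ is the product of the weights of the first tree, summed over its private blocks and over $\rho$, and $\Psi'$ is the same for the second tree.

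\medskip\noindent{\it Step 2: sums over sites.} We claim that, uniformly in the fixed displacements,
\begin{equation}
\|\Psi\|_2^2\lesssim NS^E,
\label{Psi}
\end{equation}
with an extra factor $S$ if the tree is degenerate and has no private block. Contract each block to a point, which gives a connected graph with $E$ edges. Sums over $\rho$ and over private displacements are taken outside the norm by the triangle inequality.

Suppose there is no private block. Sum the squared weights along a spanning tree of the graph, and bound them by $O(S)$ on the other edges. This gives~(\ref{Psi}). In a degenerate term, one edge outside the spanning tree has weight $O(S)$ rather than $O(S^{1/2})$. Either it is the edge described at the end of (ii), or it is a loop and $\sum_\rho G(\rho)A(\rho)\lesssim S$.

Suppose there is one private block. If its vertices do not form a connected subtree, some edge leaving it lies on a cycle of the contracted graph. The Cauchy--Schwarz inequality in the base site removes this edge, at a cost $S$ in $\|\Psi\|_2^2$. The remaining graph is connected and is bounded as before. If the vertices do form a subtree, the block carries a loop. Summed over displacements, this loop is $O(S)$ by~(\ref{Abounds}), which accounts for two edges. We may then treat one edge leaving the block as a summable displacement, and bound the rest as before.

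Two private blocks can occur only for $E=4$, each with two vertices. Then $\Psi$ depends on one site, and is constant by translation invariance. The contracted graph has three points, all of even degree by (i). It consists either of two double edges, or of a triangle and a loop. In both cases $\Psi\lesssim S^2$, which proves the claim.

\medskip\noindent{\it Step 3: time integrals.} We integrate~(\ref{gauss}) over the four times, at fixed shifts. Suppose one of the trees is not degenerate. After vertices on the same site are identified, the two vectors in~(\ref{etas}) have three and two nonzero integer entries, so they are independent. The two times of that tree then integrate to $O(1)$, and the total is $O(t^2)$.

Suppose both trees are degenerate. A tree without a private block contributes $t^2$, times the gain $S^{1/2}$ from Step 2, hence at most $t$. If a tree has a private block, (\ref{gauss}) contains a Gaussian in the sum of the $\operatorname{Re}\eta$ over this block. By~(\ref{etas}), this sum depends on $(\tau_0,\tau_1)$ unless the block contains none or all of the vertices $0,1,2,3$. The first case is excluded by the size of the block. In the second, the only shared vertex would be $4$, whose charge $\pm1$ contradicts neutrality. So this tree contributes $O(t)$ as well, and the total is again $O(t^2)$.

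With the factors from (iii), the variance is $O(NS^E\,t^{2(E-2)}\,t^2)$. \hfill$\square$

\medskip
Steps 1 and 2 also give two static bounds. A polynomial with the form of a three-edge tree, charged vertices and weights $O(A)$ has variance $O(NS^3)$. A polynomial $\sum c_{jkl}(p_j,p_k,p_l)z_j^2\bar z_k\bar z_l$ admits no private block, so its variance is $O(\sum\|c_{jkl}\|^2)$.

\subsection{Leading term}

\noindent\textbf{Lemma 3.} {\it Let $K(\tau)=\int f_T(p)\Lambda(p)e^{ip\tau}\dd p$. Uniformly in $s,s'\ge0$, with $\tau=s-s'$,}
\begin{equation}
\Cov\!\left(\tfrac12\operatorname{Im}U_sY,\tfrac12\operatorname{Im}U_{s'}Y\right)=\frac N4\left\langle b(p)^2e^{2ip\tau}\right\rangle\left[K(\tau)^2-S_4\,g(\tau)^2\right]+O(NS^{5/2}).
\label{cov}
\end{equation}

\noindent{\it Step 1: distinct sites.} We have $U_sh_j=\sum_kR_{jk}(s,p_k)z_k$, where $|R_{jk}|\lesssim A_{jk}$ and $R_{jk}=J_{jk}e^{ip_ks}+O(S)$. Define
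\[
Y_s=\sum_jy_jZ_j,\qquad y_j=b(p_j)e^{2ip_js}z_j^2,\qquad Z_j={\sum_{k,l}}'\bar R_{jk}\bar R_{jl}\bar z_k\bar z_l,
\]
where the primed sum keeps $j,k,l$ distinct. The difference $U_sY-Y_s$ has two kinds of terms. Those with coinciding sites have coefficients $O(SA_{jk})$ or $O(SA_{jl})$. The others arise from the excluded terms $J_{jm}^2\bar z_m^2$ after at least one jump, and at fixed $j$ their $\ell^2$ norm is $O(S^{3/2})$. Hence $\Var(U_sY-Y_s)\lesssim NS^3$, while $\Var Y_s\lesssim NS^2$. We may thus work with $Y_s$.

\medskip\noindent{\it Step 2: the central site.} Let $X$ be $Y_{s'}$ or $\bar Y_{s'}$, and let $X^\circ=X-\langle X\rangle$. A prime on $y$, $Z$ or $R$ refers to the time $s'$. Since $Z_j$ does not depend on $\theta_j$, Eq.~(\ref{ibp}) gives
\[
\langle Y_sX^\circ\rangle=\frac i2\sum_j\left\langle y_jZ_j\left(\partial_jX+\beta F_jX^\circ\right)\right\rangle .
\]
The sum $\sum_jy_jZ_jF_j$ is a three-edge tree, so the second term is $O(NS^{5/2})$.

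In $\partial_jX$, site $j$ is either a root or a child. It thus carries charge $\pm2$ or $\pm1$, and multiplies a function independent of $\theta_j$. That function has norm $O(S)$, by Lemma 1 or by~(\ref{V}). If the total charge at $j$, including that of $y_j$, is nonzero, we integrate by parts once more. This brings a factor $F_j$, and H\"older's inequality bounds the term by $O(S^{5/2})$. Only the root term of $X=\bar Y_{s'}$ survives:
\begin{equation}
\begin{gathered}
\langle Y_s\bar Y_{s'}^\circ\rangle=N\langle b^2e^{2ip\tau}\rangle\langle Z_j\bar Z_j'\rangle+O(NS^{5/2}),\\
\langle Y_sY_{s'}^\circ\rangle=O(NS^{5/2}).
\end{gathered}
\label{root}
\end{equation}

\medskip\noindent{\it Step 3: the four-point function.} We show that, in $\langle Z_j\bar Z_j'\rangle$, the angular average can be replaced by its upper bound from Lemma 1, at a cost $O(S^{5/2})$. All the differences have the same sign. It therefore suffices to prove this for $Z=\sum_{k\ne l}a_ka_lz_kz_l$ with $a_k=A_{jk}$.

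Put $\xi=\sum_ka_kz_k$, $\tilde a=Ga$ and $\mu=\sum_ka_k\tilde a_k$, and note that $\tilde a_k=a_k+O(S)$. Applying Eq.~(\ref{ibp}) to $z_kX$ gives
\[
\langle(z_k-\tfrac\beta2h_k)X\rangle=\langle iz_k\partial_kX-\tfrac\beta2\bar h_kz_k^2X\rangle .
\]
We multiply by $\tilde a_k$, sum over $k$ and use~(\ref{V}), to find
\[
\langle\xi X\rangle=\sum_m\tilde a_m\langle iz_m\partial_mX\rangle+O(S\|X\|).
\]
The choice $X=\bar\xi$ gives $\langle|\xi|^2\rangle=\mu+O(S^{3/2})$. The choice $X=\xi\bar Z$ gives
\[
\langle\xi^2\bar Z\rangle=2\mu\langle|\xi|^2\rangle-2\sum_m\tilde a_ma_m^2\langle\xi\bar z_m\rangle-\sum_m\tilde a_ma_m\langle z_m^2\bar Z\rangle+O(S^{5/2}).
\]
By Lemma 1, $\langle\xi\bar z_m\rangle=a_m+O(S)$ and $0\le\langle z_m^2\bar Z\rangle\le2(\tilde a_m^2-a_m^2)\lesssim S^{3/2}$. As $Z=\xi^2-\sum_ma_m^2z_m^2$, we obtain
\[
\langle|Z|^2\rangle=2\mu^2-2\sum_ma_m^4+O(S^{5/2}).
\]
The upper bound from Lemma 1 is at most $2\mu^2-2\sum_ma_m^4$, which proves the assertion.

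We are left with twice the sum of $G_{kk'}G_{ll'}\langle\bar R_{jk}R'_{jk'}\bar R_{jl}R'_{jl'}\rangle$, over $k\ne l$ and $k'\ne l'$, all different from $j$. The momentum average factorizes when $\{k,k'\}$ and $\{l,l'\}$ are disjoint. In the unrestricted sum, the overlapping terms other than $k=k'=l=l'$ total $O(\sum_ka_k^2(\tilde a_k^2-a_k^2))=O(S^{5/2})$. Terms with an index equal to $j$ total $O(S^3)$. The terms with four equal indices are absent from our sum, and in the factorized one they equal $S_4g(\tau)^2+O(S^{5/2})$. Therefore
\begin{equation}
\langle Z_j\bar Z_j'\rangle=2\left[K_{s,s'}^2-S_4\,g(\tau)^2\right]+O(S^{5/2}),\qquad K_{s,s'}=\sum_{k,k'}G_{kk'}\langle\bar R_{jk}R'_{jk'}\rangle .
\label{four}
\end{equation}

\medskip\noindent{\it Step 4: the two-point function.} Define a scalar product on factors of charge one by
\[
\big(x_j(1,\eta),x_k(1,\eta')\big)=\delta_{jk}\,g(\eta-\eta')+(G-1)_{jk}\,g(\eta)g(\eta').
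\]
Since $G_{kk}-1\lesssim S$, we have $K_{s,s'}=(U_sh_j,U_{s'}h_j)+O(S^2)$.

This product is invariant under $U_s$. On an eigenvector of $J$, the matrix $G-1$ equals $\gamma=(\beta\lambda/2)/(1-\beta\lambda/2)$. The derivative of the product under ${\cal L}_0$ is then $[\lambda(1+\gamma)/2-T\gamma](\eta+\eta')g(\eta)g(\eta')$, which is zero. Hence, by Eq.~(\ref{volterra}),
\[
(U_sh_j,U_{s'}h_j)=\frac1N\sum_\lambda\frac{\lambda^2\chi_\lambda(|\tau|)}{1-\beta\lambda/2},\qquad\chi_\lambda=g+\lambda\,\kappa*\chi_\lambda .
\]
Let a hat denote the transform $\int_0^\infty\dd s\,e^{ips}$. Then $\hat\chi_\lambda=\hat g/\epsilon_\lambda$, with $\epsilon_\lambda=1-(\beta\lambda/2)(1+ip\hat g)$ and $\operatorname{Re}\hat g=\pi f_T$. It follows that $\operatorname{Re}\hat\chi_\lambda=\pi(1-\beta\lambda/2)f_T/|\epsilon_\lambda|^2$, so the last sum equals $K(\tau)$. Equations~(\ref{root}) and~(\ref{four}) now give~(\ref{cov}). \hfill$\square$

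\subsection{End of the proof}

The main term of Eq.~(\ref{cov}) is $O(NS^2)$, has Gaussian decay in $\tau$, and integrates to $2N\Gamma_n$. Hence
\[
\Var\left(\tfrac12\operatorname{Im}I_0\right)=2N\Gamma_nt+O(NS^2+NS^{5/2}t^2).
\]
The Gibbs measure is invariant under $\Phi_r$. By Lemma 2, the last two terms of Eq.~(\ref{duhamel}) thus have standard deviation $O(N^{1/2}[S^{3/2}t^2+S^2t^4])$. For $t\le S^{-2/7}$ this is $O(N^{1/2}S^{3/2}t^{9/4})$, which does not exceed the order $N^{1/2}St^{1/2}$ of the leading term. Since $Q_n(t)-Q_n(0)$ has zero mean, Eq.~(\ref{thm1}) follows.

For longer times, cut $[0,t]$ into intervals of length at most $t_*=S^{-2/7}$. On each of them the increment of $Q_n$ has norm $O(N^{1/2}St_*^{1/2})$. The triangle inequality gives
\[
\|Q_n(t)-Q_n(0)\|^2\lesssim(t/t_*)^2NS^2t_*=NS^{16/7}t^2 .
\]

It remains to compare $Q_n$ with $M_n/n$. By Lemma 1, every angular derivative of their difference has norm $O(S^{1/2})$. For the term $\sum_jF_j^2$, this uses $\sum_j|\partial_mF_j|\le2$. The angular average of the difference is a constant plus a sum of pair functions of the momenta, with weights $O(J_{jk}G_{jk})$ whose row sums are $O(S)$. Its variance is thus $O(NS^2)$. With~(\ref{poincare}) we get $\Var(Q_n-M_n/n)\lesssim NS$, and Eq.~(\ref{thm2}) follows. \hfill$\square$

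\section{Conclusion}

The momentum distribution of a long-range rotor lattice relaxes through triplets of sites, at a rate given by the square of the sum that governs the two-body term. The threshold at $\alpha=d/2$ therefore persists in the Markovian regime. Below it, the rate is set by distant sites and is screened. Above it, the rate is set by neighbors, screening disappears, and the exponent of the relaxation time is $4-4\alpha/d$.

Near equilibrium we have proved the rate with its constant, for the third and fourth moments and times $1\ll t\ll S^{-2/7}$, together with the bound $\tau_r\gtrsim S^{-8/7}$. The validity of Eq.~(\ref{kinetic}) far from equilibrium, and up to the time $S^{-2}$, rests on the Markov approximation and is not proved. Establishing it would require control of the chaotic motion that renews the resonances. The balance law~(\ref{exact}) holds in every state, and it offers a direct way to test the rate numerically without following a complete relaxation.

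\end{document}
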